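\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assG}{Assumption (G)}
\newtheorem*{assM}{Assumption (M)}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}

\begin{document}
\title[An explicit supermartingale for random walks in cones]
{An explicit supermartingale for random walks in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denisov and Wachtel on the harmonic
function of a centred random walk killed outside a cone, under their moment
and geometric assumptions. The Green potential in their proof is replaced by
an explicit average over translates of the Brownian harmonic function.
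Existence, asymptotic behaviour and uniform convergence then follow from one
inequality. The uniform convergence holds on the whole cone, after a
necessary correction of its normalisation. The same inequality gives the
limit theorems for the exit time.
\end{abstract}
\maketitle

\section{Introduction, main results and discussion}

\subsection{Notation and assumptions}
Let $X(1),X(2),\ldots$ be independent random vectors in $\rd$ with the same
law as $X=(X_1,\ldots,X_d)$, and put $S(n)=X(1)+\cdots+X(n)$. Given an open
connected subset $\Sigma$ of the unit sphere, let
$K=\{r\sigma:r>0,\ \sigma\in\Sigma\}$. For $x\in K$ write
$$
\tau_x=\inf\{n\ge1:x+S(n)\notin K\},\qquad
\delta(x)=\operatorname{dist}(x,\partial K)\le|x|.
$$
We denote by $u$ the positive harmonic function in $K$ which vanishes on
$\partial K$, and we set $u=0$ outside $K$. It is unique up to a factor and
homogeneous of some degree $p>0$, see \cite{BS97}.

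Denisov and Wachtel \cite{DW15,DW19} obtained a harmonic function for the
killed walk as the limit of $\e[u(x+S(n));\tau_x>n]$, assuming more than two
moments. In \cite{DW24} they reached the moment condition (M) below and
described the limit near $\partial K$. As in the work of Varopoulos
\cite{Var99}, their tool is a supermartingale. They build it from a Green
potential, which is controlled by sharp bounds for the Green function of $K$
and by Schauder estimates. To find the asymptotics of the limit they also use
a strong approximation by Brownian motion and moment bounds for $\tau_x$. The
extension to Markov chains by Denisov and Zhang \cite{DZ23} rests on the same
potential. On the half-line, explicit supermartingales are known, see
\cite[Appendix]{DW24} and \cite[Section 8]{DW26}.

We work under the assumptions of \cite{DW24}.

\begin{assG}
$K$ is Lipschitz and star-like, and there are constants $c,C>0$ with
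$$
c|x|^{p-1}\delta(x)\le u(x)\le C|x|^{p-1}\delta(x),\quad x\in K.
$$
\end{assG}

\begin{assM}
$X$ has zero mean and identity covariance matrix, and
$\e[|X|^2\log(1+|X|)]<\infty$. If $p>2$, then also $\e|X|^p<\infty$.
\end{assM}

Star-like means that $x_0+K\subset K$ and
$\operatorname{dist}(x_0+K,\partial K)>0$ for some $x_0\in K$, see
\cite{DW19}. We rescale $x_0$ so that this distance is at least $1$. Then
$\operatorname{dist}(sx_0+K,\partial K)\ge s$. Translating the ball of radius
$\delta(x)$ around $x$, we get
\begin{equation}\label{eq:star}
\delta(x+sx_0)\ge\delta(x)+s,\quad x\in K,\ s\ge0.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume (G) and (M). For every $x\in K$ the limit
$$
V(x)=\lim_{n\to\infty}\e[u(x+S(n));\tau_x>n]
$$
exists and is finite, and $V(x)=\e[V(x+S(n));\tau_x>n]$ for all $n\ge1$.
Moreover,
\begin{equation}\label{eq:equiv}
V(x)\sim u(x)\quad\text{as }\delta(x)\to\infty,
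\end{equation}
and
\begin{equation}\label{eq:unif}
\sup_{x\in K}\frac{|\e[u(x+S(n));\tau_x>n]-V(x)|}{u(x+x_0)}\to0
\quad\text{as }n\to\infty.
\end{equation}
\end{theorem}

This is the main theorem of \cite{DW24} (Theorem 2 there). For $p<1$,
relation \eqref{eq:equiv} is proved there when $\delta(x)|x|^{p-1}\to\infty$,
a condition which forces $\delta(x)\to\infty$. We compare \eqref{eq:unif} with
its counterpart in \cite{DW24} in Subsection~\ref{sec:norm}.

The proof is based on the function
$$
w(x)=\int_0^\infty\left(u(x)-\frac{u(x)^2}{u(x+sx_0)}\right)\rho(s)\,ds,
$$
where $\rho$ is a probability density determined by the law of $|X|$. Every
integrand is superharmonic, and the one with $s$ of order $\delta(x)$ has, on
average, a Laplacian of order $-u(x)/\delta(x)^2$. So $\rho$ can be chosen to
offset the error of the diffusion approximation at every distance from
$\partial K$. The only fact from potential theory that we need is the interior
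derivative estimate for positive harmonic functions.

The plan of dominating the Taylor error by the drift of a supermartingale,
after a shift into the cone, is taken from \cite{DW24}. It is classical that a
concave homogeneous function of two harmonic functions is superharmonic;
identity \eqref{eq:lap} below is a variant of the supersolution construction
in \cite[Lemma 5.1]{DFP14}. Comparing a harmonic function with its translates
is a standard device in Lipschitz domains, see \cite{Caf87}. What we add is the
function $w$, and an averaging argument which gives \eqref{eq:unif} without
any information on $\tau_x$.

The proof of Theorem~\ref{thm:main} occupies
Sections~\ref{sec:prelim}--\ref{sec:V}. In Section~\ref{sec:limit} we derive
the limit theorems of \cite{DW24} from the same estimates. Let $\mu$ be the
probability measure on $K$ with density proportional to $u(z)e^{-|z|^2/2}$.

\begin{theorem}\label{thm:limit}
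Assume (G), (M) and $p\ge1$.
\begin{itemize}
\item[(a)] $\pr(\tau_x>n)\le Cu(x+x_0)n^{-p/2}$ for all $x\in K$ and $n\ge1$.
\item[(b)] There is $\varkappa>0$ such that, for every Borel set $D\subset K$
whose boundary has Lebesgue measure zero, including $D=K$,
$$
n^{p/2}\,\pr\left(\frac{x+S(n)}{\sqrt n}\in D,\ \tau_x>n\right)
=\varkappa\mu(D)V(x)+o(u(x+x_0))
$$
as $n\to\infty$, uniformly in $x\in K$ with $|x|=o(\sqrt n)$.
\end{itemize}
\end{theorem}

In \cite{DW24}, part (b) is written in terms of ratios, for
$|x|\le\sqrt n/\log n$, and the proof there produces the same additive error.
The ratio form follows wherever $V(x)/u(x+x_0)$ is bounded below, for instance
for fixed $x$ with $V(x)>0$, or for large $\delta(x)$. The range
$|x|=o(\sqrt n)$, and the use of the functional central limit theorem in place
of a coupling, are due to \cite{DZ23}.

\subsection{Discussion of the normalisation in \eqref{eq:unif}}\label{sec:norm}
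In the arXiv version of \cite{DW24}, uniform convergence is stated for $p\ge1$
and $|x|=o(n^{p/(2(p-1))})$, with the denominator $1+u(x)$. The proof given
there yields the denominator $u(x+Rx_0)$ with a fixed $R$, which is comparable
to $u(x+x_0)$. Thus \eqref{eq:unif} is the estimate established there, with no
restriction on $p$ or $|x|$.

By (G) and \eqref{eq:up} below, $u(x+x_0)\le C(1+u(x))$ on all of $K$ if
$p\le1$, and on every set $\{\delta(x)\ge\delta_0\}$ with $\delta_0>0$ if
$p>1$. In these cases \eqref{eq:unif} also holds with the denominator
$1+u(x)$. In the remaining case, the statement with $1+u(x)$ is false in
general.

\begin{example}
Let $K=(0,\infty)^2$, so that $u(x)=x_1x_2$, $p=2$ and (G) holds. Let $X_1$
and $X_2$ be independent and uniform on $\{-1,1\}$. Take $x=(1/N,N)$ with an
integer $N\ge2$, and put $\pi_n=\pr(\min_{k\le n}S_1(k)\ge0)$, which is of
order $n^{-1/2}$. The two coordinates leave $(0,\infty)$ at the points $1/N-1$
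and $0$ respectively. By independence and optional stopping,
$$
\e[u(x+S(n));\tau_x>n]=\bigl(1-(1-1/N)\pi_n\bigr)N=N-(N-1)\pi_n.
$$
Hence $V(x)=N$, while $1+u(x)=2$. For $N=\lceil n^{3/4}\rceil$ we have
$|x|=o(n)=o(n^{p/(2(p-1))})$, but the error $(N-1)\pi_n$ tends to infinity.
\end{example}

\section{Preliminary estimates}\label{sec:prelim}
The positive constants $c$ and $C$ may change from line to line. Unless stated
otherwise, they depend only on $K$, $u$, $x_0$ and the law of $X$.

\subsection{Estimates for the harmonic function}
If $h$ is positive and harmonic in $K$, then differentiating the Poisson
formula in a ball gives the standard bound
\begin{equation}\label{eq:der}
|\partial^\alpha h(x)|\le C\frac{h(x)}{\delta(x)^{|\alpha|}},
\quad x\in K,\ |\alpha|\le3,
\end{equation}
with $C=C(d)$. Integrating the bound on $\nabla\log h$ along a ray and using
\eqref{eq:star}, we get
\begin{equation}\label{eq:har}
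|\log h(x+sx_0)-\log h(x)|\le Cs/\delta(x),\quad x\in K,\ s\ge0.
\end{equation}

\begin{lemma}\label{lem:growth}
For $x\in K$, $y\in\rd$ and $s\ge0$,
\begin{align}
u(x+y)&\le C\bigl(1+|y|/\delta(x)\bigr)^{p\vee1}u(x),\label{eq:up}\\
u(x+sx_0)&\ge c\bigl(1+s/\delta(x)\bigr)^{p\wedge1}u(x).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:up} we may assume that $z=x+y\in K$. With
$\lambda=1+|y|/\delta(x)$ we have $\delta(z)\le\lambda\delta(x)$ and
$|z|\le\lambda|x|$. By (G), this settles the case $p\ge1$. For $p<1$ write
$|z|^{p-1}\delta(z)=\delta(z)^p(\delta(z)/|z|)^{1-p}$ and use
$$
\frac{\delta(z)}{|z|}\le\frac{\delta(z)+|y|}{|z|+|y|}
\le\frac{2\lambda\delta(x)}{|x|}.
$$
For \eqref{eq:low} let $z=x+sx_0$ and $\lambda=1+s/\delta(x)$. By
\eqref{eq:star}, $\delta(z)\ge\lambda\delta(x)$ and $|z|\ge s$. The latter
gives $|x|\le(1+|x_0|)|z|$. Also $|z|\le C\lambda|x|$. Now apply (G), using
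the lower bound for $|z|$ if $p\ge1$ and the upper bound if $p<1$.
\end{proof}

For $x\in K$ and $s\ge0$ put
$$
q_s(x)=\frac{u(x)}{u(x+sx_0)}.
$$

\begin{lemma}\label{lem:q}
We have $e^{-Cs/\delta(x)}\le q_s(x)\le1$.
\end{lemma}

\begin{proof}
The lower bound is contained in \eqref{eq:har}. Since $q_s(x)=q_1(x/s)$, it
remains to show that $M=\sup_Kq_1$, which is finite by \eqref{eq:low}, is at
most $1$. Suppose that $M>1$. By \eqref{eq:star} and \eqref{eq:har}, there is
$t$ such that $q_1(x+tx_0)\le(1+M)/2$ for all $x\in K$. The harmonic function
$Mu(\cdot+x_0)-u$ is then non-negative and not identically zero, hence
positive. Applying \eqref{eq:har} to it and to $u(\cdot+x_0)$, we obtain for
their ratio
$$
M-q_1(x)\ge e^{-Ct/\delta(x)}\bigl(M-q_1(x+tx_0)\bigr)
\ge e^{-Ct/\delta(x)}\,\frac{M-1}2.
$$
So $q_1(x)$ can approach $M$ only if $\delta(x)\to0$. But then $q_1(x)\to0$ by
\eqref{eq:low}, a contradiction.
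\end{proof}

\subsection{Estimates for the error term}
Let $b=p\vee2$. Put $\varphi(t)=t^3$ for $0\le t\le1$ and $\varphi(t)=t^b$ for
$t>1$, and define
$$
\Gamma(t)=\e\,\varphi(|X|/t)\in(0,\infty),\qquad
I(R)=\int_R^\infty t\,\Gamma(t)\,dt.
$$
The substitution $r=|X|/t$ gives
$$
I(1)=\e\left[|X|^2\int_0^{|X|}\frac{\varphi(r)}{r^3}\,dr\right].
$$
The inner integral is at most $1+\log(1+|X|)$ if $p\le2$, and at most
$C(1+|X|^{p-2})$ if $p>2$. Thus (M) yields $I(1)<\infty$, and so $I(R)\to0$ as
$R\to\infty$. Both exponents in $\varphi$ lie in $[2,b+1]$. Hence, for
$\lambda\ge1$,
\begin{equation}\label{eq:scale}
\lambda^{-b-1}\Gamma(t)\le\Gamma(\lambda t)\le\lambda^{-2}\Gamma(t),
\qquad I(\lambda R)\ge\lambda^{1-b}I(R).
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $g$ vanish outside $K$, be $C^3$ in $K$, and satisfy
$|\partial^\alpha g|\le Mu/\delta^{|\alpha|}$ in $K$ for $0\le|\alpha|\le3$.
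Then
$$
\left|\e g(x+X)-g(x)-\tfrac12\Delta g(x)\right|
\le CMu(x)\Gamma(\delta(x)),\quad x\in K.
$$
\end{lemma}

\begin{proof}
By (M), the left-hand side equals $|\e r(X)|$, where
$$
r(y)=g(x+y)-g(x)-y\cdot\nabla g(x)-\tfrac12\,y\cdot\nabla^2g(x)y.
$$
Let $t=|y|/\delta(x)$. If $t\le1/2$, then Taylor's formula and \eqref{eq:up}
give $|r(y)|\le CMu(x)t^3$. If $t>1/2$, then each of the four terms of $r(y)$
is at most $CMu(x)t^b$ in absolute value, the first one by \eqref{eq:up}. In
both cases $|r(y)|\le CMu(x)\varphi(t)$.
\end{proof}

\section{Construction of a non-negative supermartingale}\label{sec:super}
Let $R\ge1$. By \eqref{eq:scale},
$$
\rho(s)=\frac{(R+s)\Gamma(R+s)}{I(R)},\quad s\ge0,
$$
is a decreasing probability density. Define
$$
w(x)=u(x)\int_0^\infty(1-q_s(x))\rho(s)\,ds,\quad x\in K,
$$
and put $w=0$ outside $K$. By Lemma~\ref{lem:q} and dominated convergence,
\begin{equation}\label{eq:small}
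0\le w\le u,\qquad w(x)/u(x)\to0\quad\text{as }\delta(x)\to\infty.
\end{equation}

\begin{lemma}\label{lem:w}
There are constants $A,C,c>0$, independent of $R$, such that for $x\in K$:
\begin{itemize}
\item[(a)] $|\partial^\alpha w(x)|\le Cu(x)/\delta(x)^{|\alpha|}$ for
$|\alpha|\le3$;
\item[(b)] $Aw(x)\ge u(x)$ if $\delta(x)\le R|x_0|$;
\item[(c)] $\Delta w(x)\le-c\,u(x)\Gamma(\delta(x))/I(R)$ if $\delta(x)\ge R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $u_s=u(\cdot+sx_0)$. A derivative of $uq_s=u^2/u_s$ is a linear
combination of products of $uq_s$ with factors $\partial^\gamma u/u$ and
$\partial^\gamma u_s/u_s$. Since $q_s\le1$, \eqref{eq:der} gives
$|\partial^\alpha(uq_s)|\le Cu/\delta^{|\alpha|}$ uniformly in $s$. We may
therefore differentiate under the integral sign, and (a) follows.

(b) By \eqref{eq:low} there is a constant $\lambda>1$ such that
$q_s(x)\le1/2$ whenever $\delta(x)\le R|x_0|$ and $s\ge(\lambda-1)R$. For such
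$x$, \eqref{eq:scale} gives
$$
\frac{w(x)}{u(x)}\ge\frac{I(\lambda R)}{2I(R)}\ge\frac{\lambda^{1-b}}2.
$$

(c) From $\Delta(u_sq_s)=\Delta u=0$ and $\Delta u_s=0$ we get
$\Delta q_s=-2\nabla\log u_s\cdot\nabla q_s$. Hence
\begin{equation}\label{eq:lap}
\Delta(uq_s)=u\Delta q_s+2\nabla u\cdot\nabla q_s=2uq_s|\nabla\log q_s|^2.
\end{equation}
Fix $x$ and let $\ell(s)=\log u(x+sx_0)$. Then
$x_0\cdot\nabla\log q_s(x)=\ell'(0)-\ell'(s)$, so that
\begin{equation}\label{eq:lapw}
-\Delta w(x)\ge\frac{2u(x)}{|x_0|^2}
\int_0^\infty q_s(x)\,|\ell'(s)-\ell'(0)|^2\rho(s)\,ds.
\end{equation}
We now show that $\ell$ is far from linear on the scale $\delta(x)$. Let
$t=L\delta(x)$ with $L\ge1$. By \eqref{eq:low}, and by \eqref{eq:har} at the
point $x+tx_0$, where $\delta\ge t$,
$$
\ell(t)-\ell(0)\ge(p\wedge1)\log L-C,\qquad \ell(2t)-\ell(t)\le C.
$$
Hence we can fix $L$, independently of $x$ and $R$, so that
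$$
1\le\int_0^t\ell'(s)\,ds-\int_t^{2t}\ell'(s)\,ds
\le\int_0^{2t}|\ell'(s)-\ell'(0)|\,ds.
$$
By the Cauchy--Schwarz inequality,
$$
\int_0^{2t}|\ell'(s)-\ell'(0)|^2\,ds\ge\frac1{2L\delta(x)}.
$$
For $s\le2t$ we have $q_s(x)\ge c$ by Lemma~\ref{lem:q}. If $\delta(x)\ge R$,
then also $R+s\le(1+2L)\delta(x)$, and \eqref{eq:scale} gives
$\rho(s)\ge c\,\delta(x)\Gamma(\delta(x))/I(R)$. Inserting these three bounds
into \eqref{eq:lapw} proves (c).
\end{proof}

Let $T$ be the transition operator of the killed walk,
$$
Tg(x)=\e[g(x+X);x+X\in K],\quad x\in K,
$$
so that $T^ng(x)=\e[g(x+S(n));\tau_x>n]$. For $x\in\rd$ put
$$
U(x)=u(x+Rx_0),\qquad W(x)=Aw(x+Rx_0),
$$
and for $x\in K$ put $\beta(x)=U(x)\Gamma(\delta(x+Rx_0))$. Note that
$0\le W\le AU$, and that $TU$ is finite by \eqref{eq:up}.

\begin{proposition}\label{prop:drift}
If $R$ is large enough, then
\begin{equation}\label{eq:drift}
|TU-U|+\beta\le W-TW\quad\text{on }K.
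\end{equation}
In particular, $W(x+S(n))\mathbf 1\{\tau_x>n\}$ is a non-negative
supermartingale.
\end{proposition}

\begin{proof}
Let $g=Aw\pm u$, with either sign. By \eqref{eq:der}, Lemma~\ref{lem:taylor}
and Lemma~\ref{lem:w}(a),(c), for $y\in K$ with $\delta(y)\ge R$,
$$
\e g(y+X)-g(y)\le\left(C-\frac c{I(R)}\right)u(y)\Gamma(\delta(y)).
$$
Since $I(R)\to0$, we can choose $R$ so that the bracket is at most $-1$.
Taking $y=x+Rx_0$, we obtain
$$
\e(W\pm U)(x+X)\le(W\pm U)(x)-\beta(x),\quad x\in K.
$$
If $z\notin K$, then $z+Rx_0$ is either outside $K$ or within distance
$R|x_0|$ of $\partial K$. By Lemma~\ref{lem:w}(b), $W\pm U\ge0$ outside $K$.
Killing can therefore only decrease the left-hand side, and
$T(W\pm U)\le W\pm U-\beta$. These two inequalities together are
\eqref{eq:drift}.
\end{proof}

From now on $R$ is fixed as in Proposition~\ref{prop:drift}, and constants may
depend on it. By Lemma~\ref{lem:q} and \eqref{eq:up},
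\begin{equation}\label{eq:compare}
u(x)\le u(x+x_0)\le U(x)\le Cu(x+x_0),\quad x\in K.
\end{equation}

\section{Construction of the harmonic function and its asymptotics}
\label{sec:V}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $T^k$ to \eqref{eq:drift} and sum over $k\ge n$. The right-hand side
telescopes, and we get
\begin{equation}\label{eq:sum}
\sum_{k\ge n}\left(|T^{k+1}U-T^kU|+T^k\beta\right)\le T^nW\le AU,
\quad n\ge0.
\end{equation}
Thus $T^nU$ converges pointwise to a finite function $V$, and
\begin{equation}\label{eq:TU}
|V-T^nU|\le T^nW,\qquad T^nU\le(1+A)U.
\end{equation}
Dominated convergence gives $TV=V$, and hence $T^nV=V$ for all $n$.

Put $g=W+U-u$ on $K$. By \eqref{eq:small} and Lemma~\ref{lem:q}, we have
$W\le g\le(1+A)U$, and $g(x)/U(x)\to0$ as $\delta(x)\to\infty$. By
\eqref{eq:TU},
\begin{equation}\label{eq:Tu}
|V-T^nu|\le T^ng,\quad n\ge0.
\end{equation}
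Since $U(x)\sim u(x)$ as $\delta(x)\to\infty$, the case $n=0$ gives
\eqref{eq:equiv}.

It remains to show that $T^ng/U\to0$ uniformly on $K$. By \eqref{eq:Tu} and
\eqref{eq:compare}, this proves \eqref{eq:unif} and identifies $V$ with the
limit in the theorem. The ratio $\beta(x)/U(x)\ge\Gamma(\delta(x)+R|x_0|)$ is
bounded away from zero as long as $\delta(x)$ is bounded. Therefore, for every
$\varepsilon>0$ there is $C_\varepsilon$ such that
$$
g\le\varepsilon U+C_\varepsilon\beta\quad\text{on }K.
$$
The sequence $T^nW$ decreases, so \eqref{eq:sum} and \eqref{eq:TU} yield
$$
T^nW\le\frac1n\sum_{k=0}^{n-1}T^kg
\le\left((1+A)\varepsilon+\frac{AC_\varepsilon}n\right)U.
$$
Consequently,
\begin{equation}\label{eq:TW}
\sup_K\frac{T^nW}U\to0.
\end{equation}
Finally, $\beta\le W$ by \eqref{eq:drift}, so that
$T^ng\le(1+A)\varepsilon U+C_\varepsilon T^nW$. Letting $n\to\infty$ and then
$\varepsilon\to0$ completes the proof.
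\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}
Let $B$ be a standard Brownian motion, and let $\tau^{bm}_z$ be the exit time
of $z+B$ from $K$. Besides Donsker's theorem, we use the following consequence
of the heat kernel expansion in \cite{BS97}, see also \cite[Lemma 18]{DW15}.
For a Lipschitz cone there is $\varkappa>0$ such that, as $t\to\infty$,
uniformly for $z$ in compact subsets of $K$,
\begin{equation}\label{eq:bm}
t^{p/2}\,\pr(\tau_z^{bm}>t)\to\varkappa u(z),\qquad
\pr\left(\frac{z+B(t)}{\sqrt t}\in\cdot\,\Big|\,\tau_z^{bm}>t\right)
\to\mu\quad\text{weakly}.
\end{equation}

Consider the open cone $K_0=\bigcup_{s>0}\{y:|y-sx_0|<s\}$. By
\eqref{eq:star}, $K+K_0\subset K$. Hence $\xi-K_0$ is disjoint from $K$ for
every $\xi\in\partial K$. By Blumenthal's zero--one law, $B$ enters $-K_0$
immediately.

\subsection{Upper bound for $\pr(\tau_x>n)$}
As in \cite{DW24}, we use a recursion along a doubling sequence of times. Let
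$y\in K$ with $\delta(y)\le\theta\sqrt n$, and let $\xi$ be a nearest boundary
point. The set $(\xi-y)/\sqrt n-K_0$ contains $-\theta x_0-K_0$. So, on the
event $\{\tau_y>n\}$, the points $S(k)/\sqrt n$, $k\le n$, avoid the open set
$-\theta x_0-K_0$. By Donsker's theorem,
$$
\limsup_{n\to\infty}\sup_{\delta(y)\le\theta\sqrt n}\pr(\tau_y>n)
\le\pr\bigl(B(t)\notin-\theta x_0-K_0\text{ for all }t\le1\bigr).
$$
The right-hand side tends to $0$ as $\theta\downarrow0$. Fix $\theta$ so that
it is less than $2^{-p/2-1}$.

Since $p\ge1$, (G) gives $U(y)\ge c(1+\delta(y))^p$. By the Markov property at
time $n$, for all large $n$,
\begin{align*}
\pr(\tau_x>2n)
&\le\pr\bigl(\tau_x>n,\ \delta(x+S(n))>\theta\sqrt n\bigr)
+2^{-p/2-1}\pr(\tau_x>n)\\
&\le Cn^{-p/2}\,T^nU(x)+2^{-p/2-1}\pr(\tau_x>n).
\end{align*}
By \eqref{eq:TU}, the finite numbers $a_n=n^{p/2}\sup_x\pr(\tau_x>n)/U(x)$
satisfy $a_{2n}\le C+a_n/2$ for large $n$. They are thus bounded along powers
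of two. Part (a) follows from the monotonicity of $\pr(\tau_x>n)$ and
\eqref{eq:compare}.

\subsection{Asymptotics}
\begin{lemma}\label{lem:tight}
Let $p\ge1$. For every $\varepsilon>0$ there is a compact set $Q\subset K$
such that, for all large $m$ and all $x\in K$ with $|x|\le\sqrt m$,
$$
\e[U(x+S(m));\tau_x>m,\ x+S(m)\notin\sqrt m\,Q]\le4\varepsilon U(x).
$$
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and
$\chi=1$ on $[2,\infty)$. For $r>0$ let $g(y)=u(y)\chi(|y|/r)$. As
$\delta(y)\le|y|$, Lemma~\ref{lem:taylor} applies to $g$ with $M$ independent
of $r$. As $y\cdot\nabla u(y)=pu(y)$, we have $|\Delta g|\le Cu/r^2$. Hence
$F=g(\cdot+Rx_0)\ge0$ satisfies $TF\le F+CU/r^2+C\beta$. By \eqref{eq:sum} and
\eqref{eq:TU}, for $j\le m$,
$$
T^mF\le T^jF+C\frac m{r^2}U+CT^jW.
$$
By \eqref{eq:TW} we can fix $j$ so that the last term is at most
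$\varepsilon U$. Next take $r=N\sqrt m$, with $N\ge3$ so large that the middle
term is at most $\varepsilon U$. For $|x|\le\sqrt m$ and large $m$,
\eqref{eq:up} gives
$$
T^jF(x)\le CU(x)\,\e\bigl[(1+|S(j)|)^p;|S(j)|>\sqrt m\bigr]
\le\varepsilon U(x).
$$
For large $m$ we have $F(y)=U(y)$ when $|y|>3N\sqrt m$. So this region
contributes at most $3\varepsilon U(x)$ to the expectation in the lemma.

If $|y|\le3N\sqrt m$ and $\delta(y)<\theta\sqrt m$, then, by (G),
$U(y)\le CN^{p-1}\theta m^{p/2}$ for large $m$. By part (a), such $y$
contribute at most $CN^{p-1}\theta U(x)$, which is below $\varepsilon U(x)$
for small $\theta$. Take $Q=\{z\in K:|z|\le3N,\ \delta(z)\ge\theta\}$.
\end{proof}

We turn to part (b). Let $f$ be continuous on $\rd$ with $|f|\le1$, and write
$\mu(f)=\int f\,d\mu$. Fix $\varepsilon>0$ and take $Q$ from
Lemma~\ref{lem:tight}. Since $u$ is bounded below on $Q$, \eqref{eq:bm} allows
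us to fix $t\ge2$ such that the function
$$
H(z)=t^{p/2}\,\e\left[f\left(\frac{z+B(t-1)}{\sqrt t}\right);
\tau^{bm}_z>t-1\right]
$$
satisfies $|H-\varkappa\mu(f)u|\le\varepsilon u/2$ on $Q$. Put
$m=\lfloor n/t\rfloor$ and
$$
G_n(y)=n^{p/2}\,\e\left[f\left(\frac{y+S(n-m)}{\sqrt n}\right);
\tau_y>n-m\right].
$$
A Brownian path which hits $\partial K$ at $\xi$ enters $\xi-K_0$ at once, so
$\{\tau_z^{bm}>t-1\}$ is a continuity set for the Wiener measure. Donsker's
theorem, applied along convergent sequences in $Q$, shows that
$m^{-p/2}G_n(\sqrt m\,z)\to H(z)$ uniformly in $z\in Q$. Thus, for large $n$,
$$
|G_n-\varkappa\mu(f)u|\le\varepsilon u\quad\text{on }\sqrt m\,Q.
$$
On the rest of $K$ this difference is at most $CU$ by part (a), with $C$
independent of $t$ and $\varepsilon$. Lemma~\ref{lem:tight} and \eqref{eq:TU}
now give
$$
|T^mG_n(x)-\varkappa\mu(f)T^mu(x)|\le C\varepsilon U(x),\quad|x|\le\sqrt m.
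$$
By the Markov property,
$T^mG_n(x)=n^{p/2}\e[f((x+S(n))/\sqrt n);\tau_x>n]$. By \eqref{eq:unif},
$T^mu=V+o(U)$ uniformly on $K$. Since $\varepsilon$ is arbitrary, we obtain
(b) with $f$ in place of the indicator of $D$. Recalling that $V\le CU$, we
finish the proof by squeezing this indicator between continuous functions.
\qed

\begin{remark}
Theorem~\ref{thm:main} also holds under (M) for every convex cone, a case not
covered in \cite{DW24}. Convex cones are star-like
\cite[Remark 15]{DW15}. Apart from this property, our proof uses (G) only
through Lemma~\ref{lem:growth}, and any positive exponent in \eqref{eq:low}
suffices. Let us check both bounds.

For $z\in\overline K$ we have $\tau^{bm}_{x+z}\ge\tau^{bm}_x$, so that
$u(x+z)\ge u(x)$ by \eqref{eq:bm}. If $\lambda=1+|y|/\delta(x)$, then
$\lambda x-(x+y)\in\overline K$. Hence
$u(x+y)\le u(\lambda x)=\lambda^pu(x)$, which is \eqref{eq:up}.

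Next, $u$ is subharmonic in $\rd$. By convexity it vanishes on a fixed
fraction $\eta>0$ of the ball of radius $2\delta(x)$ around $x$, and by
monotonicity it is at most $u(x+2\delta(x)x_0)$ on this ball. Thus
$u(x)\le(1-\eta)u(x+2\delta(x)x_0)$. One such step multiplies $\delta$ by at
most $\Lambda=1+2|x_0|$. Iterating, we get $u(x+sx_0)\ge(1-\eta)^{-j}u(x)$ for
$s\ge\Lambda^j\delta(x)$, which is \eqref{eq:low} with some positive exponent.
\end{remark}

\end{document}
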